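\documentclass{tac}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\BO}{\mathbf{BO}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\op}{^{\textnormal{op}}}
\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Mnd}{Mnd}
\DeclareMathOperator{\ob}{ob}

\begin{document}

\title{Which colimits are Kleisli constructions?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}

\maketitle

\begin{abstract}
The free completion of a 2-category $\ck$ under Kleisli objects can be
written down directly in terms of the cells of $\ck$. We ask which
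other colimits could behave like this. We show that a weighted colimit
which commutes in $\Cat$ with countable products commutes with all
countable conical limits, and that it commutes with all products just
when it is a two-sided Kleisli construction, in which a morphism from
$x$ to $y$ has the form $ax\to by$. These are also precisely the
colimits that exist for categories internal to an arbitrary finitely
complete category. They are not all generated by monads, comonads, and
idempotents, but one further condition singles out the monads. This
exhibits Street's 2-category of monads as a kind of Cauchy completion,
defined without reference to monads.
\end{abstract}

\section{Introduction}

The monads in a 2-category $\ck$ are the objects of two well-known
2-categories. The first is Street's $\Mnd(\ck)$ \cite{ftm}. The second,
$\EM(\ck)$, differs from it only in the 2-cells, and Lack and Street
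\cite{ftm2} proved that it freely adjoins Eilenberg-Moore objects to
$\ck$. Lack and Miranda \cite{LM} then found a universal property of
the two together: the comparison $\Mnd(\ck)\to\EM(\ck)$ is a free
completion once one enriches over the category $\BO$ of
identity-on-objects functors. We shall mostly use the dual comparison
$\Mnd_*(\ck)\to\KL(\ck)$, which concerns Kleisli objects. A recent
account of these constructions is \cite{Fairbanks}.

Free completions are seldom so concrete. As a rule they are built by
transfinite iteration, and their 2-cells are equivalence classes of
words of unbounded length. A cell of $\KL(\ck)$, on the other hand, is
a diagram in $\ck$ of a fixed shape. The reason is Kleisli's formula
\cite{Kleisli}: although the Kleisli category of a monad $t$ is a
colimit, a morphism in it is a single morphism $x\to ty$, with no words
to form and no quotient to take.

The theorems just mentioned take this formula as given, and so they
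leave two questions open. Which other colimits could have a formal
theory of the same kind? And can the 2-category of monads be
characterized without first supplying the notion of monad?

A construction whose cells are diagrams of a fixed shape preserves
products of 2-categories. If it is the free completion under some
colimits, then these colimits must commute in $\Cat$ with arbitrary
products. In $\Set$ the corresponding condition is understood:
Ad\'amek, Koubek, and Velebil \cite{AKV} showed that colimits commuting
with countable products are already countably filtered, and those
commuting with all products amount to splittings of idempotents. In
$\Cat$, the neighbouring conditions have been studied. Many colimits
commute with finite products, including reflexive coinverters
\cite{KLW} and reflexive codescent objects \cite{Bourke}. Commutation
with finite weighted limits reduces to filteredness \cite{LackTendas},
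and excludes Kleisli objects. As far as we know, the case of infinite
products has not been determined.

Our main result, Theorem~\ref{thm:main}, is that {\em a weighted colimit
commutes with products in $\Cat$ if and only if it is a two-sided
Kleisli construction}. No assumption is made about the weight or the
shape of the diagram. The conclusion is that a single category in the
diagram supplies the objects of the colimit, that the morphisms $x\to y$
are morphisms $ax\to by$ for two fixed 1-cells $a$ and $b$, and that
they compose by a formula like the one for a distributive law between a
comonad and a monad. The same theorem identifies these as the colimits
which exist in $\Cat(\ce)$ for every finitely complete $\ce$. For other
colimits of internal categories one has to assume more about $\ce$, as
in \cite{HughesMiranda}.

This gives a converse to the theorem of Lack and Street: any free
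completion which preserves products is a completion under two-sided
Kleisli constructions. It also leads to an answer to the second
question. Recall that the Cauchy completion \cite{Lawvere} of a small
category $\cc$ consists of the functors $[\cc,\Set]\to\Set$ which
preserve limits and colimits. We show that, when idempotents split in
$\ck$, the 2-category $\Mnd_*(\ck)$ consists of those 2-functors
$[\ck,\Cat]\to\BO$ which preserve limits and colimits, and whose values
are functors preserving binary coproducts.

Section~\ref{sect:formulas} defines two-sided Kleisli constructions, and
gives an example which cannot be built from monads, comonads, and
idempotents. Section~\ref{sect:countable} contains the central argument,
which needs only countable products. Section~\ref{sect:small} deduces
the main theorem, and in Section~\ref{sect:monads} we return to the
2-category of monads.

\section{Kleisli formulas}\label{sect:formulas}

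\subsection{Weighted colimits in $\Cat$}

Throughout, $\ck$ is a small 2-category, with underlying category
$\ck_1$. A {\em weight} is a 2-functor $W\colon\ck\op\to\Cat$, and a
{\em diagram} is a 2-functor $F\colon\ck\to\Cat$. We write $fx$ for
$(Ff)x$, $\theta_x$ for $(F\theta)_x$, and $uf$ for $(Wf)u$. Limits and
colimits are the strict ones of \cite{Kelly}; bicolimits are treated in
Corollary~\ref{cor:bi}. By a conical limit we mean one indexed by an
ordinary category, and countable products include the finite ones.

The colimit $W*F$ is the coend $\int^B WB\times FB$. When $W$ is
understood we call it $TF$, and write $u\otimes x$ for the image in it
of $(u,x)$. The 2-functor $T\colon[\ck,\Cat]\to\Cat$ preserves weighted
colimits, and sends $\ck(A,-)$ to $WA$. The set of objects of $TF$ is
the tensor product $\ob W\otimes\ob F$ over $\ck_1$. Every morphism of
$TF$ is a composite of morphisms $u\otimes\phi$ and $w\otimes x$, where
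$\phi$ is a morphism of some $FB$ and $w$ is a morphism of some $WB$. We
abbreviate $w\otimes x$ to $w_x$; it is natural in $x$. We say that $W$
{\em commutes} with certain limits when $T$ preserves them.

\subsection{Two-sided Kleisli constructions}

\begin{definition}
A {\em Kleisli formula} in $\ck$ consists of an object $A$, 1-cells
$i,a,b,k,l\colon A\to A$ with $ii=i$, and 2-cells
\[ \iota\colon a\to b,\qquad \alpha\colon a\to ka,\qquad
   \lambda\colon kb\to la,\qquad \beta\colon lb\to b. \]
Given a diagram $F$ and morphisms $\phi\colon ax\to by$ and
$\psi\colon ay\to bz$ in $FA$, write $\psi\bullet\phi$ for the composite
\[ \xymatrix{
 ax \ar[r]^-{\alpha_x} & kax \ar[r]^-{k\phi} & kby \ar[r]^-{\lambda_y} &
 lay \ar[r]^-{l\psi} & lbz \ar[r]^-{\beta_z} & bz. } \]
The formula {\em computes $W$-colimits} if $W*F$ is isomorphic,
naturally in $F$, to a category in which
\begin{itemize}
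\item the objects are those $x\in FA$ with $ix=x$;
\item the morphisms $x\to y$ are those $\phi\colon ax\to by$ with
  $\iota_y\bullet\phi=\phi$;
\item the identities are the $\iota_x$, and composition is $\bullet$.
\end{itemize}
In this case we call $W$-colimits {\em two-sided Kleisli constructions}.
\end{definition}

\begin{example}
For a monad $(t,\mu,\eta)$, take $i=a=k=1$ and $b=l=t$, with
$\iota=\eta$ and $\beta=\mu$, and with $\alpha$ and $\lambda$
identities. This computes the Kleisli category. There is a dual formula
for a comonad. For an idempotent 1-cell $i$, take $a=b=k=l=i$ and
identity 2-cells; this computes the splitting.
\end{example}

\begin{example}
For a comonad $g$, a monad $t$, and a distributive law
$\lambda\colon gt\to tg$, take $i=1$, $a=k=g$, and $b=l=t$. Let $\alpha$
be the comultiplication, $\beta$ the multiplication, and $\iota$ the
composite of the counit and the unit. This gives the two-sided Kleisli
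category studied in \cite{PowerWatanabe}, on which our definition is
modelled. Compare also the mixed wreaths of \cite{Street-wreaths}.
\end{example}

\subsection{A formula with no monads}

One might expect every two-sided Kleisli construction to arise by
iterating these examples. The following shows that the extra generality
is needed.

\begin{proposition}\label{prop:exotic}
There is a weight whose colimits are computed by a Kleisli formula, but
which is not equivalent to any weight in the closure of the
representables under splittings of idempotents and Kleisli objects of
monads and comonads.
\end{proposition}

\begin{proof}
Let $\ck$ have one object $A$, and let $\ck(A,A)$ be the monoid of
strictly increasing functions $[0,1]\to[0,1]$, ordered pointwise. Let
$WA$ have these functions as objects, with exactly one morphism between
any two, and let $\ck$ act by precomposition. Every monad or comonad in
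$\ck$ is an idempotent 1-cell, and the only such 1-cell is the identity.
So the closure in question contains only the representable weight, and
$W$ is not equivalent to this.

Let $i=1$, and let $a,k,l,b$ be the increasing affine maps onto the
first, second, third, and fourth quarters of $[0,1]$. Then $a\le b$,
$a\le ka$, $kb\le la$, and $lb\le b$, so we have a Kleisli formula.

Call $(n_1,\ldots,n_r)$ a {\em ladder} if $a\le n_1a$, each
$n_jb\le n_{j+1}a$, and $n_rb\le b$. Given a diagram $F$ and morphisms
$\phi_j\colon ax_{j-1}\to bx_j$, a ladder yields a morphism
$ax_0\to bx_r$, by interleaving the $n_j\phi_j$ with the components of
these inequalities. If one ladder lies below another then, by
naturality, they yield the same morphism. The pointwise maximum of two
ladders is a ladder, so all ladders of length $r$ define the same
operation. For $r=3$ this shows that $\bullet$ is associative. For $r=1$
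the operation is the identity, since $(1)$ is a ladder, and so the
$\iota_x$ are units. Thus there is a category $D$ with the objects of
$FA$ and with $D(x,y)=FA(ax,by)$.

Since $\ob W$ is representable, $TF$ also has the objects of $FA$. The
morphisms of $WA$ give natural isomorphisms $\theta\colon vx\to wx$ in
$TF$, which include the images of the components of all inequalities
$v\le w$. By naturality we have $1\otimes n\phi=\theta(1\otimes\phi)\theta$
for any 1-cell $n$. Hence sending $\phi\colon ax\to by$ to
$\theta(1\otimes\phi)\theta\colon x\to y$ defines a functor
$\Psi\colon D\to TF$.

In the other direction, $av\le bw$ for all $v$ and $w$. Define
$WA\times FA\to D$ by sending $(v\to w,\,f\colon x\to y)$ to the
composite of $avx\to bwx$ with $bwf$. This is a functor and a cocone,
because parallel 2-cells in $\ck$ are equal, and so it induces
$\Theta\colon TF\to D$. The composite $\Psi\Theta$ fixes the generating
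morphisms of $TF$. The composite $\Theta\Psi$ acts on morphisms by a
ladder of length one, and so it too is the identity.
\end{proof}

\section{Countable products}\label{sect:countable}

A morphism in a colimit, or an equation between two morphisms, always
has a finite witness. If the colimit commutes with countable products,
then any sequence of morphisms or equations has witnesses of bounded
size. In this section we apply this observation to longer and longer
chains of copies of a single configuration.

\subsection{The case of sets}

The following is essentially the theorem of \cite{AKV}. We need it for
weighted colimits, so we include a proof.

\begin{lemma}\label{lem:set}
Let $\co$ be a small category, and let $G\colon[\co,\Set]\to\Set$
preserve colimits and countable products. Then $G$ preserves finite
limits. If $G$ preserves all small products, it is representable.
\end{lemma}

\begin{proof}
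We have $G\cong V\otimes-$ for some presheaf $V$. Thus $GX$ is the set
of components of a graph. Its vertices are the triples $(o,v,z)$ with
$v\in Vo$ and $z\in Xo$, and there is an edge between $(o,vf,z)$ and
$(o',v,fz)$ for each $f\colon o\to o'$.

Let $p,q\colon X\to Z$ have equalizer $E$, and let $\xi\in GX$ satisfy
$(Gp)\xi=(Gq)\xi$. We claim that $\xi$ is in the image of $GE$. As $G$
preserves binary products, we may replace $p$ and $q$ by $(1,p)$ and
$(1,q)$, and so suppose that they have a common retraction. Then $px=qx'$
only when $x=x'\in E$.

Form $Z_n$ from $n$ copies of $Z$, by identifying $q$ in each copy with
$p$ in the next. There are injections $s_0,\ldots,s_n\colon X\to Z_n$,
which agree on $E$ and have a common retraction. Each element of $Z_n$
outside $s_0E$ has a well-defined position: this is $2m$ if it lies in
$s_mX$, and $2m-1$ if it lies in the $m$th copy of $Z$ but in no $s_jX$.
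The action of a morphism of $\co$ either sends the element into $s_0E$
or changes its position by at most one.

Now $(Gs_0)\xi=(Gs_n)\xi$ in $GZ_n$ for every $n$. Hence the two induced
maps $X\to\prod_nZ_n$ agree on $\xi$, and a path of some length $N$ joins
the two images of a vertex representing $\xi$. Project this path to
$Z_n$, where $2n>N$. It is too short to run from position $0$ to
position $2n$, so it meets $s_0E$. Applying the retraction $Z_n\to X$
proves the claim.

The claim, together with the preservation of finite products, says that
the category of elements of $G$ is cofiltered. So $G$ preserves finite
limits. If it also preserves small products then it is continuous and
accessible, and therefore representable.
\end{proof}

\subsection{Modules}\label{sect:modules}

Fix a weight $W$, an object $A\in\ck$, and an object $u\in WA$, and put
$Y=\ck(A,-)$. A {\em bipointed diagram} is a diagram $F$ with objects
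$x,y\in FA$, or equivalently with a map $Y+Y\to F$. We regard $Y$ as
bipointed by $x=y=1_A$. For a bipointed diagram $F$, let
\[ HF=TF(u\otimes x,u\otimes y). \]
The functor $H$ preserves filtered colimits, and any products which $T$
preserves.

Consider those bipointed diagrams in which each $FB$ consists of two
disjoint full copies of $\ck(A,B)$, with objects $fx$ and $gy$
respectively, and has no morphisms $gy\to fx$. Such a diagram is
determined by the sets $M(f,g)=FB(fx,gy)$, together with the actions of
2-cells on either side and the functions $M(f,g)\to M(hf,hg)$. We call
these data a {\em module}, and write $CM$ for the diagram.\footnote{When
$\ck$ has one object these are one-sided Tambara modules, and the
category $\co$ below is a double in the sense of Pastro and Street
\cite{PastroStreet}.} Modules are defined by unary operations and
equations, so they form a category $[\co,\Set]$, where the objects of
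$\co$ are the parallel pairs $f,g\colon A\to B$.

The functor $C$ is fully faithful. It has a right adjoint $R$, defined on
an arbitrary bipointed diagram by $RF(f,g)=FB(fx,gy)$. We put $G=HC$.

\begin{lemma}\label{lem:G}
The functor $G$ preserves colimits. Each element of $GM$ has the form
$\delta_y(v\otimes\phi)\epsilon_x$, for some $v\in WB$ and
$\phi\in M(f,g)$, and some $\epsilon\colon u\to vf$ and
$\delta\colon vg\to u$ in $WA$.
\end{lemma}

\begin{proof}
The categories $(CM)B$ lie over $\two=\{0\to1\}$, and hence so does the
coequalizer of coproducts which defines $TCM$. The two fibre functors
$\Cat/\two\to\Cat$ have right adjoints, given by adjoining a terminal or
an initial object. So both fibres of $TCM$ are $TY=WA$, and $TCM$ is the
collage of a profunctor from $WA$ to itself. The value of this
profunctor at $(u,u)$ is $GM$.

Now $TC$ preserves colimits as a functor into categories under $WA+WA$.
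The passage from a profunctor to its collage is a fully faithful left
adjoint into the same category, so it reflects colimits. Evaluation at
$(u,u)$ preserves them, and therefore $G$ does.

For the last part, write the element as a composite of generating
morphisms. Exactly one of these lies over $0\to1$, and it has the form
$v\otimes\phi$. The others lie in the two fibres.
\end{proof}

\subsection{The case of categories}

In general a morphism $u\otimes x\to u\otimes y$ of $TF$ may pass
through objects unrelated to $x$ and $y$, and so may the proof that two
such morphisms are equal. The next result says that with countable
products these detours can always be removed.

\begin{proposition}\label{prop:key}
If $W$ commutes with countable products, then $H$ inverts the counit
$CRF\to F$ for every bipointed diagram $F$. Thus $H\cong GR$.
\end{proposition}

\begin{proof}
For a bipointed diagram equipped with a bipointed map to $Y$, call an
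element of $H$ {\em reduced} if its image in $HY$ is the identity of
$u$. We first suppose given such a map $F\to Y$, and show that
$HCRF\to HF$ is bijective on reduced elements.

Form $P$ by gluing two copies of $Y\times\two$ to $F$, the first along
$x$ at its end $1$, and the second along $y$ at its end $0$. Each $PB$
consists of full subcategories $YB$, $FB$, and $YB$, which we place at
positions $0$, $1$, and $2$. Morphisms from a lower to a higher position
are calculated in $FB$, and there are none in the other direction. The
two outer copies of $Y$ make $P$ bipointed. The full subdiagram $P'$ on
positions $0$ and $2$ is $CRF$, and the counit factorizes as
$P'\to P\to F$. Since $T$ preserves colimits, $TP$ is obtained from $TF$
by the same construction, and so $HP\to HF$ is bijective. It therefore
suffices to consider $HP'\to HP$.

For $n\ge1$ let
\[ Z_n=P+_Y\cdots+_YP,\qquad Z'_n=P'+_Y\cdots+_YP' \]
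be obtained by joining $n$ copies end to end, and bipointed by the outer
ends. There is a map from $Z_n$ to the constant diagram at the ordinal
$\{0,\ldots,2n\}$, which puts the $m$th copy at positions $2m-2$, $2m-1$,
and $2m$. The map $Z'_n\to Z_n$ lands in the even positions.

For $1\le m\le n$, define $c_m\colon Z_n\to P$ as follows. On the $m$th
copy it is the identity. On any other copy it is $P\to F\to Y$, followed
by the inclusion of $Y$ at position $0$ for an earlier copy, or at
position $2$ for a later one. Define $c'_m\colon Z'_n\to P'$ in the same
way. We need two properties of these maps.
\begin{enumerate}[(a)]
\item Only objects at position $2m-1$ are sent by $c_m$ outside $P'$.
\item If $\xi\in HP$ is reduced, and $\xi^n\in HZ_n$ is the composite of
its $n$ copies, then $c_m$ sends $\xi^n$ to $\xi$, since all copies but
the $m$th become identities. The same holds for $P'$ and $c'_m$.
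\end{enumerate}

Let $Z=\prod_nZ_n$ and $Z'=\prod_nZ'_n$. Each object of each $ZB$ has a
sequence of positions, which is unchanged by the action of $\ck$. For a
finite set $S$ of such sequences, let $Z_S$ be the full subdiagram on
those objects whose sequence either lies in $S$ or has only even terms.
Then $Z'\to Z$ lands in every $Z_S$. Moreover $Z$ is the directed union
of the $Z_S$, so that $HZ$ is the colimit of the $HZ_S$.

Given $S$, choose $n>|S|$. There is then an $m\le n$ such that no member
of $S$ has $n$th term $2m-1$. By (a), there is a map $d_S$ making the
diagram
\[ \xymatrix{
 Z' \ar[r] \ar[d] & Z_S \ar[r] \ar@{.>}[d]^{d_S} & Z_n \ar[d]^{c_m} \\
 Z'_n \ar[r]_{c'_m} & P' \ar[r] & P } \]
commute.

Now let $\xi\in HP$ be reduced. As $H$ preserves countable products, the
sequence $(\xi^n)$ is an element of $HZ$, and this comes from some
$\zeta\in HZ_S$. By (b), the image of $\zeta$ under $d_S$ is an element
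of $HP'$ lying over $\xi$.

Next let $\xi_1,\xi_2\in HP'$ be reduced, with the same image in $HP$.
The sequences $(\xi_1^n)$ and $(\xi_2^n)$ are elements of $HZ'$ with the
same image in $HZ\cong\prod_nHZ_n$. So they have the same image in some
$HZ_S$. Applying $d_S$ and using (b) gives $\xi_1=\xi_2$. This proves
the assertion about reduced elements.

Finally let $F$ be arbitrary, and consider the following square over $Y$.
\[ \xymatrix{
 CR(CRF\times Y) \ar[r] \ar[d] & CRF\times Y \ar[d] \\
 CR(F\times Y) \ar[r] & F\times Y } \]
The left side is invertible, because $R$ preserves products and inverts
the counit. The top and bottom are bijective on reduced elements, and
hence so is the right side. Since $H$ preserves binary products, the
right side acts on reduced elements as $HCRF\to HF$.
\end{proof}

\begin{corollary}\label{cor:G}
If $W$ commutes with countable products, then $G$ preserves finite
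limits. If $W$ commutes with all small products, then $G$ is
representable.
\end{corollary}

\begin{proof}
We have $\prod_jM_j\cong R(\prod_jCM_j)$, and so
$G(\prod_jM_j)\cong H(\prod_jCM_j)$ by the proposition. Thus $G$
preserves products of any size for which $H$ does. Now apply
Lemmas~\ref{lem:set} and~\ref{lem:G}.
\end{proof}

\begin{theorem}\label{thm:countable}
A weight which commutes with countable products commutes with all
countable conical limits.
\end{theorem}

\begin{proof}
We must show that $T$ preserves an equalizer $E\to F\rightrightarrows F'$.

Consider the cocontinuous functor
$O=\ob W\otimes-\colon[\ck_1,\Set]\to\Set$. Any $X\colon\ck_1\to\Set$
gives a diagram, whose value at $B$ has objects $XB$ and exactly one
morphism between any two of them. This construction preserves products,
and composing it with $\ob T$ gives $O$. So $O$ preserves products of
any size for which $T$ does. By Lemma~\ref{lem:set} it preserves finite
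limits, and hence $T$ preserves the equalizer at the level of objects.

Since $T(E\times E)\cong TE\times TE$, any two objects of $TE$ can be
written as $u\otimes x$ and $u\otimes y$ with the same $u\in WA$. The
given equalizer is then one of bipointed diagrams. The functor
$H\cong GR$ associated to $u$ preserves it, by Corollary~\ref{cor:G}.
So $T$ also preserves it at the level of hom-sets.
\end{proof}

\begin{remark}
Being cocontinuous and left exact, $G$ is a filtered colimit of
evaluation functors. Thus $TF(u\otimes x,u\otimes y)$ is a filtered
colimit of hom-sets $FB(fx,gy)$, with an indexing category which depends
only on $W$ and $u$. In this sense a colimit commuting with countable
products always has a two-sided calculus of fractions. Finite products
are not enough for the theorem, as reflexive coequalizers show.
\end{remark}

\section{Small products}\label{sect:small}

\subsection{The main theorem}

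When $W$ commutes with all products, one pair of 1-cells does the work
of the whole filtered family.

\begin{proposition}\label{prop:split}
Suppose that $W$ commutes with small products. Let $u\in WA$ be such that
every object of every $WB$ has the form $uh$. Then there are 1-cells
$a,b\colon A\to A$, and morphisms $\epsilon\colon u\to ua$ and
$\delta\colon ub\to u$ in $WA$, for which the function
\[ \rho\colon FA(ax,by)\to TF(u\otimes x,u\otimes y),\qquad
   \rho(\phi)=\delta_y(u\otimes\phi)\epsilon_x \]
has a section $\sigma$, natural in the bipointed diagram $F$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:G}, the functor $G$ has a universal element. Write
this as $\delta_y(v\otimes\phi)\epsilon_x$ with $\phi\in M(f,g)$, as in
Lemma~\ref{lem:G}. If $v=uh$ then $v\otimes\phi=u\otimes h\phi$; put
$a=hf$ and $b=hg$. The expression for $\rho$ defines a natural
transformation from evaluation at $(a,b)$ to $G$. Its image contains the
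universal element, so by the Yoneda lemma it has a section. Now compose
with $R$, and use Proposition~\ref{prop:key}.
\end{proof}

For a locally small category $\ce$ with finite limits, $\Cat(\ce)$
denotes the 2-category of internal categories.

\begin{theorem}\label{thm:main}
For a weight $W\colon\ck\op\to\Cat$ the following are equivalent:
\begin{enumerate}[(i)]
\item $W$ commutes with small products;
\item $W$ commutes with small conical limits;
\item $W$-colimits are computed by a Kleisli formula in $\ck$;
\item $\Cat(\ce)$ has $W$-colimits for every $\ce$ with finite limits.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem~\ref{thm:countable}.

(i) $\Rightarrow$ (iii). The functor $O$ in the proof of
Theorem~\ref{thm:countable} now preserves small products, and so is
representable. Write its universal element as $u\otimes x$, with
$u\in WA$. Then the natural function $\ob FA\to\ob TF$ given by
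$u\otimes-$ has a natural section. By the Yoneda lemma, the resulting
idempotent on $\ob FA$ is induced by an idempotent $i\colon A\to A$. So
the objects of $TF$ are identified with the fixed points of $i$. Taking
$F$ to be representable, we also see that $u$ satisfies the hypothesis of
Proposition~\ref{prop:split}. That proposition supplies $a$, $b$, $\rho$,
and $\sigma$.

Let $\iota=\sigma(1_u)$, calculated in the bipointed diagram $Y$. This is
a 2-cell $a\to b$, and by naturality $\iota_x=\sigma(1_{u\otimes x})$ in
every diagram.

Next let $Q$ be the diagram freely generated by objects $x,y,z\in QA$ and
morphisms $\phi\colon ax\to by$ and $\psi\colon ay\to bz$. It is obtained
from $Y+Y+Y$ by attaching two copies of $Y\times\two$. Its objects are
the distinct $fx$, $fy$, and $fz$. Its morphisms are composites of the
$f\phi$, the $f\psi$, and the components at $x$, $y$, or $z$ of 2-cells
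of $\ck$. A morphism $ax\to bz$ must use $\phi$ exactly once, and then
$\psi$ exactly once. Therefore
\[ \sigma\bigl(\rho(\psi)\rho(\phi)\bigr)
   =\beta_z\cdot l\psi\cdot\lambda_y\cdot k\phi\cdot\alpha_x \]
for some $k$, $l$, $\alpha$, $\lambda$, and $\beta$. These complete our
Kleisli formula, and by naturality
$\psi\bullet\phi=\sigma(\rho(\psi)\rho(\phi))$ in every diagram.

In particular $\iota_y\bullet\phi=\sigma\rho(\phi)$. So $\sigma$
identifies $TF(u\otimes x,u\otimes y)$ with the set of those $\phi$ for
which $\iota_y\bullet\phi=\phi$. It carries identities to the $\iota_x$
and composition to $\bullet$, as required.

(iii) $\Rightarrow$ (iv). The 2-category $\Cat(\ce)$ embeds fully in
$[\ce\op,\Cat]$, as those functors whose presheaves of objects and of
morphisms are representable. Given $F\colon\ck\to\Cat(\ce)$, form its
colimit pointwise in $[\ce\op,\Cat]$. The formula expresses the
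presheaves of objects and of morphisms of this colimit as finite limits
of representables. So the colimit lies in $\Cat(\ce)$, and is a colimit
there.

(iv) $\Rightarrow$ (i). Let $\cc$ be the category in which an object is
a diagram $F$ together with a sequence of functors $c_j\colon TF\to X_j$
to small categories, with the evident morphisms. It has colimits, formed
componentwise. Let $\ce\op$ be the full subcategory of those objects in
which all but finitely many $c_j$ are invertible. This is closed under
finite colimits, so $\ce$ has finite limits. We identify $\Cat(\ce)$
with the 2-category of those functors $\cc\to\Cat$ whose sets of objects
and of morphisms are represented by objects of $\ce\op$.

The functors sending an object of $\cc$ to $FB$, or to $X_j$, are of this
kind. The former constitute a 2-functor $\ck\to\Cat(\ce)$; let $D$ be its
$W$-colimit. The colimit cocone is a natural family of functors
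$TF\to D(F,c)$. Each $c_j$ is also a cocone, and so factorizes naturally
through this family.

Choose $j$ for which $c_j$ is invertible in both of the objects
representing $D$. The $j$th component of a morphism out of either of
these objects is uniquely determined by its component at $F$. So $D$
inverts any morphism of $\cc$ which is invertible except at $X_j$.

For a diagram $F$, let $F''\in\cc$ be given by $F$ and the sequence of
terminal categories. Let $F'$ differ from $F''$ only in that $c_j$ is
the identity of $TF$. Then $TF$ is naturally a retract of
$DF'\cong DF''$. But $F\mapsto F''$ is right adjoint to the forgetful
functor, and $D$ preserves limits. So $T$ is a retract of a functor which
preserves products, and itself preserves them.
\end{proof}

\begin{remark}
The theorem determines the form of these colimits, but it is not an
axiomatization of the Kleisli formulas which compute a colimit. The
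verification in Proposition~\ref{prop:exotic} used auxiliary 1-cells,
namely the maxima of ladders, and we do not know whether a fixed finite
supply of auxiliary data always suffices.
\end{remark}

\subsection{Bicolimits}

The conclusion does not depend on our having used strict colimits.

\begin{corollary}\label{cor:bi}
Suppose that $W$-weighted bicolimits commute with small products in
$\Cat$, up to equivalence. Then they are computed, up to equivalence, by
a Kleisli formula with $i=1$.
\end{corollary}

\begin{proof}
Consider the product of diagrams $\ck(B,-)$, with one factor for each $B$
and each $v\in WB$. Its bicolimit is equivalent to the corresponding
product of the $WB$, which contains the tautological family $(v)$. Each
object of a bicolimit in $\Cat$ is isomorphic to one in the image of the
cocone. So there is an object $u\in WA$ such that every $v$ is isomorphic
to some $uh$.

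Factorize $u\colon\ck(-,A)\to W$ as a pointwise identity-on-objects map
followed by a pointwise fully faithful map $W'\to W$. The latter is a
pointwise equivalence, so $W'$ and $W$ have the same bicolimits. Since
$\ob W'$ is representable, $W'$ is a PIE weight \cite{PowerRobinson},
and its strict colimits are therefore bicolimits \cite{BKPS}. The
comparison $W'*\prod_jF_j\to\prod_j(W'*F_j)$ is now an equivalence which
is bijective on objects, and so it is invertible. The proof of
Theorem~\ref{thm:main} applies to $W'$, with $i=1$.
\end{proof}

\subsection{Free completions}

Let $\Phi$ be a class of weights. The free completion $\Phi(\cl)$ of a
small 2-category $\cl$ under $\Phi$-colimits is the closure of the
representables in $[\cl\op,\Cat]$ under these colimits \cite{Kelly}. For
a small family $(\cl_j)$, the projections induce a 2-functor
\begin{equation}\label{eq:comparison}
\Phi\Bigl(\prod_j\cl_j\Bigr)\to\prod_j\Phi(\cl_j),\qquad X\mapsto(X_j)
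\end{equation}
which preserves representables and $\Phi$-colimits.

\begin{corollary}\label{cor:completion}
The 2-functors \eqref{eq:comparison} are all fully faithful if and only if
all $\Phi$-colimits are two-sided Kleisli constructions.
\end{corollary}

\begin{proof}
Suppose that they are fully faithful. Given $W\in\Phi$ and diagrams
$F_j$, let $\cl_j$ be the full sub-2-category of $\Cat$ on the terminal
category and the values of $F_j$. Let $X$ be the $W$-colimit in
$\Phi(\prod_j\cl_j)$ of the diagram $(F_j)$. The value of $X$ at the
family of terminal categories is $W*\prod_jF_j$, while $X_j(1)=W*F_j$.
By the Yoneda lemma and full fidelity, $W$ commutes with products.

Conversely, suppose that each $W\in\Phi$ commutes with products. The
objects $X'$ for which $X'(L)\to\prod_jX'_j(L_j)$ is invertible for all
$L=(L_j)$ include the representables, and are closed under
$\Phi$-colimits. So \eqref{eq:comparison} is fully faithful on maps out
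of representables. The objects $X$ for which it is fully faithful on maps
out of $X$ are also closed under $\Phi$-colimits, and the result follows.
\end{proof}

This is our converse to the theorem of \cite{ftm2}. If the cells of
$\Phi(\cl)$ can be described, naturally in $\cl$, as diagrams in $\cl$ of
fixed shapes, then $\Phi$ consists of two-sided Kleisli constructions.
The corollary cannot be improved by replacing full fidelity with
equivalence, since monads and comonads together already fail to admit
such a description.

\begin{example}
Let $\Phi$ consist of the weights for Kleisli objects of monads and of
comonads. Let $\cl_n$ have one object, whose endomorphisms are the
monotone self-maps of the fence $0\prec1\succ2\prec\cdots$ on
$\{0,\ldots,n\}$. Let $r_m$ be the map which fixes $0,\ldots,m$ and sends
all other elements to $m$. Define a weight $W_{n,m}$ by preordering the
1-cells so that $f\le g$ when $r_mf\preceq r_mg$. Composition with
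$r_{m-1}$ is a monad or a comonad on $W_{n,m}$, with Kleisli object
$W_{n,m-1}$. As $W_{n,n}$ is representable, $W_{n,0}$ lies in
$\Phi(\cl_n)$.

Any $X\in\Phi(\prod_n\cl_n)$ is obtained from the representable in some
finite number $N$ of steps. A morphism in a Kleisli category gives a
zigzag of length two in the original category, so a morphism in $X_n$
gives a zigzag of 2-cells in $\cl_n$ of length at most $2^N$. But
$W_{n,0}$ has a morphism from the identity to $r_0$, and a zigzag between
these has length at least $n$, as one sees by evaluating at $n$. So the
family $(W_{n,0})$ is not in the essential image of
\eqref{eq:comparison}.
\end{example}

\section{The 2-category of monads}\label{sect:monads}

Commutation with products is insensitive to the direction of 2-cells, so
it cannot distinguish monads from comonads. One familiar property of
Kleisli categories is enough to break the symmetry. Given a map of
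weights $e\colon\ck(-,A)\to W$, write $e_F\colon FA\to W*F$ for the
induced functor.

\begin{theorem}\label{thm:monads}
Suppose that idempotent 2-cells split in $\ck$, and let
$e\colon\ck(-,A)\to W$ be pointwise bijective on objects. Then $e$
exhibits $W$ as the Kleisli object of $\ck(-,t)$, for some monad $t$ on
$A$, if and only if
\begin{enumerate}[(i)]
\item $W$ commutes with small products, and
\item each $e_F$ preserves any binary coproducts which exist in $FA$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary, since $e_F$ is then the left adjoint from
$FA$ to the Kleisli category of $Ft$. For the converse put $u=e(1_A)$,
and take $a$, $b$, $\epsilon$, $\delta$, $\rho$, and $\sigma$ from
Proposition~\ref{prop:split}.

Let $X$ be the diagram freely generated by $x_1,x_2,y\in XA$ and
morphisms $\phi_j\colon ax_j\to by$ for $j=1,2$. We adjoin a coproduct of
$x_1$ and $x_2$ to $X$ as follows. Let $S=XA(x_1,-)\times XA(x_2,-)$. The
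objects of $FB$ are those of $XB$, together with a symbol $fs$ for each
$f\colon A\to B$. To each object $p$ we associate a functor
$\widehat p\colon XB\to\Set$: this is $XB(p,-)$ if $p\in XB$, and is the
left Kan extension of $S$ along $Xf$ if $p=fs$. A morphism $p\to q$ is a
natural transformation $\widehat q\to\widehat p$. The left Kan extension
of $\widehat p$ along $Xg$ is canonically isomorphic to $\widehat{gp}$,
and these isomorphisms make $F$ a diagram which contains $X$ as a full
subdiagram. The object $s=1_As$ is a coproduct of $x_1$ and $x_2$ in
$FA$.

By (ii), there is a morphism $u\otimes s\to u\otimes y$ in $TF$ which
restricts to $\rho(\phi_1)$ and $\rho(\phi_2)$. It has the form
$\rho(\psi)$, where $\psi$ lies in
\[ FA(as,by)\cong\int^{z\in XA}XA(az,by)\times Sz. \]
Thus $\psi=\chi'\cdot a\omega$ for some $z\in XA$, some
$\omega\colon s\to z$, and some $\chi'\colon az\to by$. Since $z$
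receives morphisms from both $x_1$ and $x_2$, it is $hy$ for some
$h\colon A\to A$. It follows that $\chi'=\chi_y$ for a 2-cell
$\chi\colon ah\to b$. Put
\[ \tau=\delta\cdot u\chi\cdot\epsilon h\colon uh\to u. \]
Naturality of $\epsilon$ gives $\rho(\psi)=\tau_y(u\otimes\omega)$.
Restricting to $x_1$, we obtain $\omega_1\colon x_1\to hy$ with
$\rho(\phi_1)=\tau_y(u\otimes\omega_1)$ in $TF$. This equation already
holds in $TX$, by Proposition~\ref{prop:key} and the fullness of $X$ in
$F$.

Now let $F$ be any bipointed diagram. A morphism $\phi\colon ax\to by$
determines a map $X\to F$ sending both $\phi_1$ and $\phi_2$ to $\phi$.
The image of $\omega_1$ is a morphism $x\to hy$ which depends naturally
on $\phi$. Composing this operation with $\sigma$ gives a natural
section of
\[ FA(x,hy)\to TF(u\otimes x,u\otimes y),\qquad
   \omega\mapsto\tau_y(u\otimes\omega), \]
and so a natural idempotent on $FA(x,hy)$. Calculating in the diagram
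freely generated by $\omega\colon x\to hy$, we see that this idempotent
sends $\omega$ to $\beta_y\cdot k\omega\cdot\alpha_x$, for some
$\alpha\colon1\to k$ and $\beta\colon kh\to h$. By naturality of
$\alpha$, it is composition with the component at $y$ of the 2-cell
$\beta\cdot\alpha h\colon h\to h$. This 2-cell is therefore idempotent.
Split it through $t\colon A\to A$, and let $\tau'\colon ut\to u$ be the
restriction of $\tau$. Then $\tau'$ induces bijections
\[ FA(x,ty)\cong TF(u\otimes x,u\otimes y). \]

For $F=\ck(B,-)$, these say that $e_B\colon\ck(B,A)\to WB$ has a right
adjoint $ug\mapsto tg$, with counit $\tau'g$. The counits are preserved
by restriction along the 1-cells of $\ck$. So the right adjoints are
2-natural in $B$, and $e$ has a right adjoint in $[\ck\op,\Cat]$. By the
Yoneda lemma, the induced monad comes from a monad structure on $t$.
Finally, a left adjoint which is bijective on objects is the Kleisli
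functor of its monad, and Kleisli objects in $[\ck\op,\Cat]$ are formed
pointwise.
\end{proof}

We now regard $\BO$ as a full sub-2-category of $\Cat^\two$, and recall
two facts from \cite[Sections~2 and~4.4]{LM}. First, $\BO$ is
coreflective in $\Cat^\two$: one factorizes a functor as an
identity-on-objects functor followed by a fully faithful one, and keeps
the first factor. Second, $\Mnd_*(\ck)$ is equivalent to the full
sub-2-category of $[\ck\op,\BO]$ on the Kleisli maps of the monads
$\ck(-,t)$. Under this equivalence, the 2-cells of $\KL(\ck)$ are the
modifications between codomain parts alone.

\begin{theorem}\label{thm:Cauchy}
Suppose that idempotent 1-cells and idempotent 2-cells split in $\ck$.
Then $\Mnd_*(\ck)$ is equivalent to the 2-category of those 2-functors
$[\ck,\Cat]\to\BO$ which preserve small weighted limits and colimits, and
whose values are functors preserving binary coproducts. The 1-cells and
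2-cells are all 2-natural transformations and modifications.
\end{theorem}

\begin{proof}
Colimits in $\BO$ are formed as in $\Cat^\two$. So the cocontinuous
2-functors $[\ck,\Cat]\to\BO$ form a 2-category equivalent to
$[\ck\op,\BO]$, in which a pointwise identity-on-objects map
$e\colon V\to W$ corresponds to the 2-functor $F\mapsto(V*F\to W*F)$.
Limits in $\BO$ are coreflections of limits in $\Cat^\two$. So this
2-functor is continuous just when $V*-$ is continuous and, for each
weighted limit, the comparison functor for $W*-$ is fully faithful.

Suppose that it is continuous. Then $V*-$ is continuous and accessible,
and hence representable. Its universal element has the form $v\otimes x$
for some $v\in VB$, and this exhibits $V*-$ as a retract of evaluation at
$B$. So $V$ is a retract of $\ck(-,B)$, and since idempotents split we
may take $V=\ck(-,A)$. The comparison functor for a product is now
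bijective on objects as well as fully faithful, so $W$ commutes with
products. If each $e_F$ preserves binary coproducts, then $e$ is a
Kleisli map by Theorem~\ref{thm:monads}.

Conversely, let $e$ be the Kleisli map of a monad $t$ on $A$. Each $e_F$
is a left adjoint, and $F\mapsto e_F$ preserves conical limits. It remains
to consider powers by $\two$. Given $f\colon x\to x'$ and
$g\colon y\to y'$ in $FA$, a Kleisli morphism $f\to g$ for the monad on
$(FA)^\two$ is a commutative square from $f$ to $tg$. This is the same as
a commutative square from $e_Ff$ to $e_Fg$ in the Kleisli category of
$Ft$. So the comparison functor is fully faithful.
\end{proof}

The same description gives $\KL(\ck)$ if the 2-cells are taken to be
modifications between codomain parts. Applied to $\ck\op$, it gives the
opposites of $\Mnd(\ck)$ and $\EM(\ck)$.

The theorem also accounts for the appearance of $\BO$ in \cite{LM}. As
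the proof shows, a 2-functor $[\ck,\Cat]\to\Cat$ which preserves limits
and colimits is no more than a retract of an evaluation. When the
codomain is enlarged to $\BO$, the Kleisli construction becomes
continuous as well as cocontinuous. By Theorem~\ref{thm:main}, everything
else admitted by this enlargement is a two-sided Kleisli construction.

\end{document}
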